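\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opt}{\mathit{OPT}}
\newcommand{\connect}{\textsc{Connect}}

\title{A single exchange suffices for Steiner tree reoptimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Steiner tree reoptimization}, a good Steiner tree is known for one instance and a good Steiner tree is wanted for a slightly different one. Bilò proved that there is a polynomial-time approximation scheme when a terminal is added or removed, and when the cost of an edge goes up or down.

We give a short proof of this theorem that treats the four modifications together. The algorithm keeps the edges of the old tree that lie close to the terminals and completes them optimally. The analysis exchanges these edges, once, with the corresponding edges of a new optimum. It uses no restricted Steiner trees, no enumeration, and no chain of swaps. The proof also gives more: the exponent of the running time is independent of $\epsilon$, and logarithmically many modifications may occur at the same time.
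\end{abstract}

\section{Introduction}

A \emph{reoptimization} problem asks how much a good solution $S$ of an instance $I$ helps in solving a neighbouring instance $I'$. For the Steiner tree problem it helps a great deal. From scratch, the problem is $\mathsf{NP}$-hard to approximate within $96/95$~\cite{CC08}. Given an optimal tree of an instance that differs in one terminal or one edge cost, it can be approximated within $1+\epsilon$ for every fixed $\epsilon>0$. This is a theorem of Bilò~\cite{Bilo}, and our purpose is to give it a simple proof.

The study of reoptimization goes back to work of Schäffter on scheduling~\cite{Sch97}. For Steiner trees, a series of papers~\cite{BBH08,BHK09,BHMW08,EMP09,GM20} established strong $\mathsf{NP}$-hardness and obtained constant approximation ratios below those then attainable from scratch. Goyal and Mömke~\cite{GM20} brought the restricted Steiner trees of Borchers and Du~\cite{BD97} into the subject, and the schemes of~\cite{Bilo} are built on them. We know of no other proof that approximation schemes exist.

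\subsection{Our results}

Let $c$ and $c'$ be the old and new cost functions, and let $\opt$ and $\opt'$ be old and new optimal trees. From \emph{any} Steiner tree $S$ of $I$, our algorithm computes a Steiner tree $S'$ of $I'$ with
\[
c'(S')\le(1+\epsilon)\big(c'(\opt')+c(S)-c(\opt)\big).
\]
Thus, up to a factor $1+\epsilon$, the new solution inherits the additive error of the old one. If the two instances have $n$ vertices and differ by $m\ge1$ modifications, of any mixture of the four types, the running time is $2^{m2^{O(1/\epsilon)}}n^{O(1)}$ (Theorem~\ref{thm:main}).

The four theorems of~\cite{Bilo} follow at once, with the same hypotheses and ratios; see Table~\ref{table}. For one modification, the exponent of $n$ in our running time is an absolute constant, whereas the bound in~\cite{Bilo} has exponent $2^{\Theta(1/\epsilon^2)}$.\footnote{Descriptions of the proofs and running times of~\cite{Bilo} refer to its arXiv version.} Both bounds are doubly exponential in a power of $1/\epsilon$, so we make no claim of practicality.

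\begin{table}[ht]
\centering
\caption{The guarantees proved in~\cite{Bilo}, and where they are recovered. In the last two rows, allowing an approximate $S$ would make the problem as hard to approximate as the Steiner tree problem itself~\cite{GM20}.}
\label{table}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Modification} & \textbf{given tree} & \textbf{ratio} & \textbf{this paper}\\
\hline
terminal added & $\rho$-approximate & $\rho+\epsilon$ & Corollary~\ref{cor:up}\\
edge cost raised & $\rho$-approximate & $\rho+\epsilon$ & Corollary~\ref{cor:up}\\
terminal removed & optimal & $1+\epsilon$ & Corollary~\ref{cor:down}\\
edge cost lowered & optimal & $1+\epsilon$ & Corollary~\ref{cor:down}\\
\hline
\end{tabular}
\end{table}

\subsection{Used techniques}

The proof in~\cite{Bilo} converts the old tree and a new optimum into restricted Steiner trees, enumerates sets of full components to discard, and analyses an alternating sequence of larger and larger swaps by a telescoping sum. This is done separately for each modification. Two of the modifications also need their own lemma, which locates a path to be removed from the old tree beforehand.

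We instead draw balls of a common radius $r$ around the terminals and the endpoints of the modified edges, and use three observations.
\begin{itemize}
\item If few edges of a Steiner tree leave the balls, then the part of the tree inside the balls has few pieces that matter (Lemma~\ref{lm:pieces}).
\item Any edge set with few pieces can replace the inner part of such a tree. The repair costs at most $2r$ per piece and per leaving edge (Lemma~\ref{lm:replace}).
\item For some $r$, the number of edges of $S$ and $\opt'$ that leave the balls is bounded, and its product with $r$ is negligible (Lemma~\ref{lm:radius}).
\end{itemize}
So $S$ and $\opt'$ can trade their inner parts almost for free. One of the two resulting solutions bounds the output of the algorithm from above, the other bounds $c(\opt)$ from above, and the sum of these two inequalities is the theorem.

Several ingredients have earlier sources. The optimal completion of a forest was introduced to reoptimization by Böckenhauer et al.~\cite{BHK09}. Comparing the reverse swap with the old optimum is taken from~\cite{Bilo}. So is the idea of setting aside a path of the old tree when the optimum drops, although here the path appears only in the analysis. Choosing a radius by averaging is the region-growing method~\cite{GVY96,LR99}, and mapping vertices to their nearest terminals is as in Mehlhorn~\cite{Meh88}. Outside reoptimization, Li et al.~\cite{LZZZ26} recently used averaging over distance scales to split a Steiner tree instance at a small loss, and Giliberti et al.~\cite{GHMY26} charge tree edges to intervals of radii, as we do, to analyse a dynamic algorithm.

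Section~\ref{sec:def} fixes the notation and Section~\ref{sec:tools} proves the three lemmas. Section~\ref{sec:main} contains the algorithm and its analysis. Sections~\ref{sec:up} and~\ref{sec:down} specialize the result to the four modifications.

\section{Basic definitions and preliminaries}\label{sec:def}

An instance $I=\langle G,c,R\rangle$ consists of a connected undirected graph $G=(V,E)$ on $n$ vertices, nonnegative edge costs $c$, and a set $R\subseteq V$ of \emph{terminals}. We identify subgraphs with their edge sets and write $c(H)=\sum_{e\in H}c(e)$. The \emph{components} of $H\subseteq E$ are those of the graph $(V,H)$, and $H$ \emph{connects} a vertex set if that set lies in one component. A \emph{Steiner tree} of $I$ is a tree that connects $R$. Every edge set that connects $R$ contains one.

Throughout, we are given instances $I=\langle G,c,R\rangle$ and $I'=\langle G,c',R'\rangle$, a Steiner tree $S$ of $I$, and $\epsilon\in(0,1]$.\footnote{An edge that exists in only one of the instances can be given cost $+\infty$ in the other. The proofs are unaffected as long as $c(S)$ and $c'(\opt')$ are finite.} We fix minimum-cost Steiner trees $\opt$ of $I$ and $\opt'$ of $I'$, abbreviate $T=\opt'$, and put
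\[
L=c'(T)+c(S)-c(\opt)\ \ge\ c'(T).
\]
We assume $c'(T)>0$. Otherwise the edges of $c'$-cost zero connect $R'$, and an optimal solution of $I'$ is found among them in linear time.

An edge $e$ is \emph{changed} if $c(e)\ne c'(e)$, and $E_0$ is the set of unchanged edges. Let $Z$ consist of the vertices of $R\mathbin{\triangle}R'$ and the endpoints of the changed edges. Put
\[
U=R\cup R'\cup Z\qquad\text{and}\qquad k=|Z|+1 .
\]
For each of the four modifications, $k\le3$. For $F\subseteq E$, let $\kappa(F)$ be the number of components of $F$ that meet $U$.

All distances $d(\cdot,\cdot)$ and shortest paths are taken in the graph $(V,E_0)$, on which $c$ and $c'$ agree. The distance $d(x,U)$ is finite for every vertex $x$, because a path of $G$ uses only unchanged edges until it first reaches $U$. To each edge $e=xy\in E_0$ we assign the numbers
\[
a(e)=\min\{d(x,U),d(y,U)\}\qquad\text{and}\qquad b(e)=a(e)+c(e).
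\]
Given a radius $r\ge 0$, a vertex $x$ is \emph{near} if $d(x,U)\le r$. An edge $e\in E_0$ is \emph{inner} if $b(e)\le r$, and \emph{crossing} if $a(e)\le r<b(e)$. Changed edges are neither. For $H\subseteq E$, let $H_r$ be the set of inner edges of $H$, and let $\chi_r(H)$ be the number of its crossing edges. The definitions give:
\begin{itemize}
\item[(a)] both endpoints of an inner edge are near;
\item[(b)] an unchanged edge with a near endpoint is inner or crossing;
\item[(c)] $\int_0^\infty\chi_r(H)\,dr=c(H\cap E_0)$, since $e\in E_0$ is crossing for an interval of radii of length $c(e)$.
\end{itemize}

\section{General tools}\label{sec:tools}

The only outside result needed for the main theorem is the algorithm of Dreyfus and Wagner~\cite{DW71}, which finds a minimum-cost Steiner tree for $q$ terminals in time $3^qn^{O(1)}$.

Following~\cite{BHK09}, we use it to complete a set $F\subseteq E$. The procedure $\connect(I',F)$ resets the $c'$-cost of the edges of $F$ to zero, picks one vertex of $R'$ in each component of $F$ that meets $R'$, and computes an optimal tree $D$ for these at most $\kappa(F)$ vertices. It returns a Steiner tree of $I'$ contained in $F\cup D$, in total time $3^{\kappa(F)}n^{O(1)}$. If $H$ connects $R'$, then $c'(D\setminus F)\le c'(H\setminus F)$ by the optimality of $D$. Hence
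\begin{equation}\label{eq:connect}
c'\big(\connect(I',F)\big)\le c'(H)\quad\text{for every $H\supseteq F$ that connects $R'$.}
\end{equation}

The first lemma counts the pieces of the inner part of a tree.

\begin{lemma}\label{lm:pieces}
For $H\in\{S,T\}$ and $r\ge0$, we have $\kappa(H\cap E_0)\le k$ and $\kappa(H_r)\le k+\chi_r(H)$.
\end{lemma}
\begin{proof}
At most $k-1$ components of $H\cap E_0$ meet $Z$. Any other component that meets $U$ contains a vertex of $R\cap R'$, and it is a component of $H$ because it touches no changed edge. As $H$ connects $R\cap R'$, there is at most one such component. This proves the first bound.

Deleting the crossing edges from $H\cap E_0$ raises $\kappa$ by at most $\chi_r(H)$. By (a) and (b), every remaining edge at a near vertex is inner and leads to a near vertex. So the remaining components that meet $U$ consist of inner edges, and they are exactly the components of $H_r$ that meet $U$.
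\end{proof}

The second lemma replaces the inner part of an edge set $H$ with a set $F$. No relation between $H$ and $F$ is assumed.

\begin{lemma}\label{lm:replace}
For all $H,F\subseteq E$ and $r\ge0$, there is a set $X\subseteq E_0$ with $c(X)\le2r\big(\kappa(F)+\chi_r(H)\big)$ such that any two vertices of $U$ connected by $H$ are also connected by $H^*=(H\setminus H_r)\cup F\cup X$.
\end{lemma}
\begin{proof}
For a near vertex $x\notin U$, let $p(x)$ be a vertex of $U$ closest to $x$. For every other vertex, let $p(x)=x$. Starting from $X=\emptyset$, we build $X$ in two steps.
\begin{enumerate}
\item While two vertices of $U$ at distance at most $2r$ are not connected by $F\cup X$, add a shortest path between them. Each addition lowers $\kappa(F\cup X)$, so this step costs at most $2r\kappa(F)$.
\item For each endpoint $x$ of each crossing edge of $H$, add a shortest path from $x$ to $p(x)$. Each path costs at most $r$, so this step costs at most $2r\chi_r(H)$.
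\end{enumerate}
Since $p$ fixes $U$, it suffices to show that $H^*$ connects $p(x)$ and $p(y)$ for every edge $xy\in H$.

If $xy$ is inner, then $p(x),p(y)\in U$ by (a). Naming the endpoints so that $d(x,U)\le d(y,U)$, we get
\[
d\big(p(x),p(y)\big)\le d(x,U)+c(xy)+d(y,U)=b(xy)+d(y,U)\le2r,
\]
so the two vertices are connected after step~1.

If $xy$ is not inner, then $xy\in H^*$, and it remains to connect each endpoint $z$ with $p(z)$. Suppose $p(z)\neq z$. Then $z\notin U$, so $xy$ is unchanged, and $z$ is near, so $xy$ is crossing by (b). Thus step~2 has connected $z$ with $p(z)$.
\end{proof}

The third lemma chooses the radius. Put
\[
N(r)=k+\chi_r(S)+\chi_r(T),\qquad \ell=\lceil28/\epsilon\rceil,\qquad q=3^\ell k .
\]
We would like to average using (c), but $c(S)$ can be far larger than $L$ when the optimum drops. The proof therefore first confines the excess to a few paths, each with at most two crossing edges.

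\begin{lemma}\label{lm:radius}
There is a radius $r>0$ with $4rN(r)\le\epsilon L$ and $N(r)\le q$.
\end{lemma}
\begin{proof}
Let $\lambda=L/k$. Start with $W=T\cap E_0$, and repeat the following until $W$ connects $R$. Take a component of $W$ that meets $R$, let $U_1$ be its intersection with $U$, and let $U_2=U\setminus U_1$. Both sets meet $R$, so $S$ contains a path with one end within distance $\lambda$ of $U_1$ and the other end within distance $\lambda$ of $U_2$. Let $P$ be such a path with the fewest edges (possibly none). Add $P$ to $W$, together with shortest paths from its ends to $U_1$ and $U_2$, respectively.

Each round lowers $\kappa(W)$, so by Lemma~\ref{lm:pieces} there are fewer than $k$ rounds. Let $A\subseteq S$ be the union of the paths $P$. The final set $W$ connects $R$, so $c(\opt)\le c(W)\le c'(T)+c(A)+2k\lambda$. Therefore
\[
c(S\setminus A)\le c(S)-c(\opt)+c'(T)+2k\lambda=3L .
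\]
No internal vertex of a path $P$ is within distance $\lambda$ of $U=U_1\cup U_2$, as it could replace one of the two ends and give a path with fewer edges. So for $r\le\lambda$ only the first and last edges of $P$ can be crossing, and $\chi_r(A)\le2k$. By (c),
\[
\int_0^\lambda N(r)\,dr\le 3k\lambda+c(S\setminus A)+c'(T)\le7L .
\]
If $N(r)>\epsilon L/(4r)$ held on all of $[3^{-\ell}\lambda,\lambda]$, this integral would be at least $(\epsilon L/4)\,\ell\ln3>7L$. Hence some $r$ in that interval satisfies $4rN(r)\le\epsilon L$. For this radius, $N(r)\le L/r\le3^\ell k=q$.
\end{proof}

\section{A few terminals and edge costs change}\label{sec:main}

Algorithm~\ref{alg} scans the unchanged edges of $S$ in order of $b$. It keeps them until at most $q$ components meet $U$, and then completes the kept edges optimally. It does not need to know $L$ or the radius of Lemma~\ref{lm:radius}.

\begin{algorithm}[ht]
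\caption{Reoptimization from a Steiner tree $S$ of $I$.}\label{alg}
\DontPrintSemicolon
$q\gets3^{\lceil28/\epsilon\rceil}k$\;
sort the edges $e\in S\cap E_0$ by nondecreasing $b(e)$\;
$F\gets$ the shortest prefix of this list, possibly empty, with $\kappa(F)\le q$\;
\Return $S'=\connect(I',F)$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $I$ and $I'$ be instances on the same graph, let $S$ be any Steiner tree of $I$, and let $\epsilon\in(0,1]$. In time $2^{k2^{O(1/\epsilon)}}n^{O(1)}$, Algorithm~\ref{alg} computes a Steiner tree $S'$ of $I'$ with
\[
c'(S')\le(1+\epsilon)\big(c'(\opt')+c(S)-c(\opt)\big).
\]
\end{theorem}
\begin{proof}
The prefix $F$ exists because $\kappa(S\cap E_0)\le k\le q$ by Lemma~\ref{lm:pieces}. The call to $\connect$ takes time $3^qn^{O(1)}$, and the other steps take polynomial time.

To bound the cost, let $r$ be the radius of Lemma~\ref{lm:radius}. The set $S_r$ is a prefix of the sorted list, and $\kappa(S_r)\le N(r)\le q$ by Lemma~\ref{lm:pieces}. Hence $F\subseteq S_r$.

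Apply Lemma~\ref{lm:replace} to replace $T_r$ with $S_r$ in $T$, and to replace $S_r$ with $T_r$ in $S$. By Lemma~\ref{lm:pieces}, each of the two repair sets $X$ costs at most $2rN(r)\le\epsilon L/2$. The first replacement yields a set that connects $R'$ and contains $F$, so~\eqref{eq:connect} applies to it. The second yields a set that connects $R$. All edges removed or added lie in $E_0$, where $c=c'$, and so
\begin{align*}
c'(S')&\le c'(T)-c(T_r)+c(S_r)+\epsilon L/2,\\
c(\opt)&\le c(S)-c(S_r)+c(T_r)+\epsilon L/2 .
\end{align*}
Adding the two inequalities gives $c'(S')\le c'(T)+c(S)-c(\opt)+\epsilon L=(1+\epsilon)L$.
\end{proof}

If $I'$ arises from $I$ by $m$ modifications, then $k\le2m+1$. For fixed $\epsilon$, the running time is therefore polynomial whenever $m=O(\log n)$.

\section{A terminal is added or an edge becomes more expensive}\label{sec:up}

These two modifications cannot lower the optimum, so an approximate old tree is enough.

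\begin{corollary}\label{cor:up}
Let $S$ be a $\rho$-approximate Steiner tree of $I$. Let $I'$ arise from $I$ by making one Steiner vertex a terminal, by raising the cost of one edge, or by $O(\log n)$ such modifications. For every fixed $\epsilon>0$, a $(\rho+\epsilon)$-approximate Steiner tree of $I'$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
We may assume $\epsilon\le1$. Since $R\subseteq R'$ and $c\le c'$, we have $c(\opt)\le c'(\opt')$. Hence
\[
L\le c'(\opt')+(\rho-1)c(\opt)\le\rho\,c'(\opt').
\]
Run Algorithm~\ref{alg} with $\epsilon/2$ in place of $\epsilon$. By Theorem~\ref{thm:main} its ratio is at most $(1+\epsilon/2)\rho$, which is at most $\rho+\epsilon$ if $\rho\le2$. If $\rho>2$, the classical polynomial-time $2$-approximation for $I'$ suffices (see, e.g.,~\cite{Meh88}). Returning the cheaper of the two trees covers both cases without knowledge of $\rho$.
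\end{proof}

\section{A terminal is removed or an edge becomes cheaper}\label{sec:down}

These two modifications can lower the optimum by an arbitrary factor. As in~\cite{Bilo}, the old tree is now assumed to be optimal.

\begin{corollary}\label{cor:down}
Let $S$ be an optimal Steiner tree of $I$. Let $I'$ arise from $I$ by making one terminal a Steiner vertex, by lowering the cost of one edge, or by $O(\log n)$ modifications of any of the four types. For every fixed $\epsilon>0$, a $(1+\epsilon)$-approximate Steiner tree of $I'$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
We may assume $\epsilon\le1$. Since $c(S)=c(\opt)$, Theorem~\ref{thm:main} gives $c'(S')\le(1+\epsilon)c'(\opt')$.
\end{proof}

\end{document}
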